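# Provable Chaos Within an Analog SAT Solver

Claude

*Autonomous unpublished manuscript*

**Abstract.** The "Richter" scale for Sudoku rates a puzzle by the escape rate κ of a deterministic, continuous-time SAT solver. The transient chaos of this solver, and the exponential law that defines κ, have so far been numerical observations. Here we prove that both occur, with the equations unchanged. We construct satisfiable formulas, and open sets of initial conditions, from which almost every trajectory converges to a solution. The exceptions form Cantor sets with a positive Lyapunov exponent, and the survival probability lies between two exponentials with nearly equal rates. Within any tolerance, the fractal dimension can be any number in (0,1), and η = −log₁₀κ can be any sufficiently large number. The proof rests on a stronger property: the clause weights of the solver can emulate every smooth flow. The formulas are purpose-built, and the standard encoding of a 9×9 puzzle remains open.

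---

Like every problem in NP, Sudoku can be written as a Boolean formula in conjunctive normal form (CNF). Ercsey-Ravasz and Toroczkai [1] gave such formulas to their continuous-time SAT solver [2] and observed long, irregular transients on hard puzzles. The fraction $p(t)$ of trajectories still searching at time $t$ decayed roughly as $e^{-\kappa t}$, and $\eta=-\log_{10}\kappa$ agreed well with human ratings. The largest value they found was about 3.6, and they knew of none above 4.

The explanation offered for this law is a conjecture that the solver is hyperbolic, or nearly so [2]. Later studies located a transition to chaos in random formulas [3] and found fractal basins in neural reasoning models [4], again numerically. Whether hard instances require chaos is disputed [5]. Rigorous convergence results exist for gradient descent with fixed clause weights [6], where chaos plays no role. We know of no proof, for any formula, that the solver of [1,2] is chaotic or that it has a finite, positive escape rate. The standard theory does not apply directly, because the weights of a searching trajectory grow without bound and the equations become ever stiffer.

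In the following we supply such a proof. We first build a relaxation oscillator out of clauses. We then show that its oscillation lets ratios of clause weights follow any prescribed differential equation. Finally, we prescribe a horseshoe whose exit leads to a solution.

Universality is known for competing species [7] and replicator dynamics [8], and chaos is known for relaxation oscillators [9]. In those settings the interaction terms can be chosen freely. Here the equations are fixed, and only the list of clauses can be chosen.

## Results

### The solver and its escape rate

We use spins $x_i\in[0,1]$, related to those of [1] by $x_i=(1+s_i)/2$, and write $\bar x=1-x$. For clause $m$, let $K_m$ be the product of $\bar x_i$ over its positive literals and of $x_i$ over its negated literals. The solver is

$$\dot x_i=-\frac14\frac{\partial V}{\partial x_i},\qquad \dot a_m=a_mK_m,\qquad V=\sum_m a_mK_m^2, \tag{1}$$

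with weights $a_m>0$. A trajectory has *found a solution* when its rounded spins satisfy the formula. The survival probability $p(t)$ is the probability that this has not happened by time $t$.

**Theorem 1.** *Let $\beta>2$ and $0<\gamma<1$. For every sufficiently large $T$ there are a satisfiable CNF formula and a bounded open set $U$ of initial conditions $(x,a)$ with the following properties, where*

$$\kappa=\frac{\ln(\beta/2)}{T},\qquad \lambda=\frac{\ln\beta}{T}.$$

*(a) For almost every point of $U$, the spins converge to a solution cluster.*

*(b) For every initial density on $U$ that is bounded above and away from zero, there is a constant $C$ such that, for all $t\ge0$,*

$$C^{-1}e^{-(1+\gamma)\kappa t}\le p(t)\le Ce^{-(1-\gamma)\kappa t}.$$

*(c) The set $U$ is a disjoint union of smooth arcs. On each arc, the points that never find a solution form a Cantor set, coded by all binary sequences. Its Hausdorff dimension is within $\gamma$ of $\ln2/\ln\beta$. At these points, the upper and lower Lyapunov exponents of the arc's tangent lie between $(1-\gamma)\lambda$ and $(1+\gamma)\lambda$.*

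Stretching is measured in the coordinates $(x,\ln a)$, at returns to a cross-section. Up to the tolerance γ, the theorem gives the Kantz–Grassberger relation $\kappa=\lambda(1-\text{dimension})$ of transient chaos [10].

A short calculation suggests where to look. Suppose the spins sit at a smoothly moving minimum of $V$. With averages weighted by the $a_m$,

$$\frac{d}{dt}\ln\frac{V}{\sum_m a_m}=\frac{\langle K^3\rangle}{\langle K^2\rangle}-\langle K\rangle\ge0 .$$

Sustained motion therefore calls for minima that disappear, so that the spins jump.

### A formula with a clock and a lock

It is convenient to give each clause a *rate* $\theta_m$, so that $\dot a_m=\theta_ma_mK_m$. This does not enlarge the model: rate $1/l$ is obtained within (1) by splitting the clause into $l$ logically equivalent pieces (Methods). Only ratios of rates matter, since a common factor changes the units of time and weight.

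The variables are $x,y,v,d$ and finitely many *helpers* $u_h$. The clauses are as follows.

| Clause | Literals | Rate |
|---|---|---|
| exclusion $E$ | $\bar x\vee\bar y\vee v$ | $1$ |
| pusher $j$ | $e_j\vee v\vee\bigvee_{h\ni j}u_h$ | $\theta(1+\varepsilon r_j)$ |
| wall $h$ | $e_h\vee v\vee\bar u_h$ | $\theta/(\varepsilon\omega_h)$ |
| lock $L'$ | $\bar v\vee d$ | $\varepsilon^{-2}$ |
| lock $L''$ | $\bar d\vee v$ | $\Theta$ |
| switch $S$ | $d\vee\bar u_1\vee\dots\vee\bar u_n$ | $\varepsilon^{-n}/20$ |

Each pusher and each helper has a *type* $e\in\{x,y\}$. A helper $h$ has a set of member pushers, including both types. Members of type $e_h$ are called *blind*, and the others *sense* $h$. The numbers $r_j\in\mathbb R$ and $\omega_h>0$ are free, ε is small, and $\omega_1=\dots=\omega_n=1$.

We take $n\ge4$ and multiply all rates by $20\varepsilon^n$. The switch then has rate 1 and needs no splitting. Rounding the other rates to reciprocals of integers changes them by a relative amount $O(\varepsilon^2)$, which does not affect the estimates below.

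Two pushers serve as *references*. The reference of type $x$ belongs to no helper. The reference of type $y$ belongs to one helper, of type $y$. If $v=0$, these two clauses, that helper's wall and $E$ are contradictory. Hence the solutions are exactly the assignments with $v=d=1$.

For the initial conditions we use, the lock holds $v$ at order $\varepsilon^2$ and the walls hold the helpers at order ε. The pushers and $E$ then make $x$ and $y$ jump periodically between two wells. We call this oscillator the *clock*, and denote its period by $T_0$ in the units of the table. The switch is very light at first. If its weight grows large enough, it opens the lock.

### The weights can follow any flow

Let $\pi_j$ be the share of pusher $j$ in the total weight of its type. Let $\tau_h$ be the total share of the sensing members of $h$, divided by that of its blind members. With $1/\varepsilon$ clock cycles as the unit of time, the shares obey the averaged equations (Methods)

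$$\frac{d\ln\pi_j}{dt}=D_j-\sum_{i:\,e_i=e_j}\pi_iD_i,\qquad D_j=r_j'-\sum_{h\text{ sensed by }j}\omega_hf(\ln\tau_h). \tag{2}$$

Here the $r'_j$ are arbitrary constants, and $f$ is a fixed, strictly increasing sigmoid.

The important feature of (2) is that a blind member influences a sensing member without being influenced in return. This one-way coupling comes from the oscillation, and it suffices for universality.

Write $A=a_E$ and $a_S=A\varepsilon^{2-2n}\nu$.

**Theorem 2.** *Let $F$ be a smooth vector field on an open subset of Euclidean space, with flow φ. Let $\mathcal D$ be a compact set whose orbits exist up to time 2, and let $\gamma'>0$. For all sufficiently small ε there is a formula of the above form for which (1) has a cross-section, with coordinates $(X,w,o)$ and return map $\mathcal R$, such that*

$$\big\|\mathcal R^k(X,w,o)-(\varphi_{k\varepsilon}X,\,0,\,o)\big\|_{C^1}<\gamma' \tag{3}$$

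*for all integers $k$ with $\tfrac12\le k\varepsilon\le2$. This holds for $X\in\mathcal D$, $|w|\le1$, and both components of $o$ at least some constant $o_0$.*

*The coordinates $X$ are logarithms of shares, shifted by a constant. The pair $o$ is a constant multiple of $(\ln A,-\ln\nu)$. The vector $w$ contains all remaining directions.*

We may also connect the switch to the first coordinate $X_1$, with a threshold Ξ.

**Lemma 1.** *Given $\gamma'$, one can choose $n$, and then a large Ξ, independently of $F$, so that the construction has the following further properties.*

*(i) While $X_1\le2$, the weight ν decreases from cycle to cycle.*

*(ii) There is a $\nu_1>0$ such that, as long as $\nu\le2\nu_1$, the value of $X$ obeys the bound in (3) and $|w|\le1$ is preserved.*

*(iii) Suppose $X_1\ge\Xi-1$ from time $t$ until ν reaches $\nu_1$. Then the trajectory converges to a solution cluster and finds a solution by time $(1+\gamma')t+O(1)$.*

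Both statements are proved in the Methods. We now deduce Theorem 1.

### A horseshoe, and a scale with no top

Choose $0<\Delta<1/2$ with $(1+\Delta)/\beta<\frac12-\Delta$, and take $\gamma'$ small in terms of β, γ and Δ. Let $g:\mathbb R\to[-2,\Xi]$ be a smooth function such that:

- $g(\xi)=\beta(|\xi|-\frac12)$ on the two intervals where this expression has modulus at most $1+\Delta$;
- $|g|\ge1+\Delta$ elsewhere;
- $g=\Xi$ for $|\xi|\ge1-\Delta$.

We iterate $g$ by a flow, using the two-phase copying idea of Branicky [11]. The variables are $\xi=X_1$, ζ, and a point of the plane with polar coordinates $(\varrho,2\pi\psi)$:

$$\dot\psi=1,\quad \dot\varrho=\Gamma(1-\varrho),\quad \dot\zeta=\Gamma\chi_1(\psi)\,[g(\xi)-\zeta],\quad \dot\xi=\Gamma\chi_2(\psi)\,[\zeta-\xi].$$

Here $\chi_1,\chi_2\ge0$ are 1-periodic bumps supported in $(0.2,0.4)$ and $(0.6,0.8)$. One turn copies $g(\xi)$ into ζ, and then ζ into ξ. The error is exponentially small in Γ, also in $C^1$.

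Take Γ large, apply Theorem 2 with sufficient accuracy, and include $2(\varrho-1)$ and $\zeta-\xi$ in $w$. For $|k\varepsilon-1|\le\frac1{10}$, the map $\mathcal R^k$ is then within $\gamma'$, in $C^1$, of

$$(\xi,\psi,w,o)\longmapsto\big(g(\xi),\ \psi+k\varepsilon-1,\ 0,\ o\big). \tag{4}$$

This holds for $-3\le\xi\le\Xi+1$, $|\psi|\le\frac1{20}$, $|w|\le1$ and $o\ge o_0$. We call such an iterate a *step*.

**Survivors.** Call an arc *admissible* if it is a graph over $\xi\in[-1,1]$ with slope at most $1/100$, and satisfies $|\psi|\le\frac1{20}$, $|w|\le1$ and $o\ge o_0+1$. For such an arc, choose $k$ so that $|\psi+k\varepsilon-1|\le\varepsilon$ at its midpoint.

By (4), exactly two subarcs are mapped onto $[-1,1]$ in the ξ coordinate. They are separated by a gap of length bounded below, and all other points land in $|\xi|>1$. On the two subarcs, ξ is stretched by a factor between $\beta-2\gamma'$ and $\beta+2\gamma'$.

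Their images are admissible again. The slope is at most $(1/100+2\gamma')/(\beta-2\gamma')<1/100$, the phase has been recentred, and $w$ is small. Both components of $o$ increase, by Lemma 1(i).

By induction, the points that survive $m$ steps form $2^m$ subarcs, with lengths between $2(\beta+2\gamma')^{-m}$ and $2(\beta-2\gamma')^{-m}$. The gaps opened at step $m$ have length at least a constant times $(\beta+2\gamma')^{-m}$. The intersection over $m$ is a Cantor set coded by all binary sequences.

Covering this set by the subarcs bounds its dimension above by $\ln2/\ln(\beta-2\gamma')$. Giving each subarc mass $2^{-m}$ bounds it below by $\ln2/\ln(\beta+2\gamma')$. Along surviving trajectories $v<\frac12$, so they find no solution.

**Escape.** A point that lands in $|\xi|>1$ is sent by the next step to within $\gamma'$ of Ξ. By Lemma 1(ii), it stays above $\Xi-1$ until the switch acts; we recentre the phase at each step. By Lemma 1(iii), it converges to a solution cluster. The delay is at most a fraction $O(\gamma')$ of the elapsed time, plus a constant.

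**Time.** Summing the phase component of (4) shows that $m$ steps contain $(m/\varepsilon)(1+O(\gamma'))+O(1)$ cycles. In the time of (1), they last $mT(1+O(\gamma'))+O(1)$, where

$$T=\frac{T_0}{20\,\varepsilon^{n+1}} .$$

Every small ε is allowed, so every large $T$ occurs.

Finally, let $U$ be the set swept out in a short time by the box

$$|\xi|<1,\quad |\psi|<\tfrac1{20},\quad |w|<1,\quad o\in(o_0+1,o_0+2)^2 .$$

The segments on which only ξ varies are admissible. In these coordinates, Lebesgue measure has a density bounded above and below. The probability of surviving $m$ steps thus lies between constant multiples of $[2/(\beta+2\gamma')]^m$ and $[2/(\beta-2\gamma')]^m$. For small $\gamma'$, this proves (a), (b) and (c). ∎

Since $T$ is any large number, the Richter scale has no top. Every sufficiently large finite η is attained, within any tolerance, by a chaotic transient that ends in a solution almost surely.

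## Discussion

The picture proposed in [1,2] can hold for the solver exactly as it was defined. A fractal set of non-solving trajectories, with a positive Lyapunov exponent, controls an exponential decay of $p(t)$. The growth of the weights does not prevent this, because the chaos lives in their ratios. Theorem 2 adds that the equations do not restrict the kind of motion: any smooth flow can be followed by the weights of some formula.

The result also qualifies the interpretation of η. Our formulas are solved by setting two variables to true, yet their η is arbitrarily large. Adjoining one of them, on new variables, to the CNF of a puzzle leaves the puzzle's solutions unchanged and keeps the lower bound of Theorem 1(b). The scale therefore rates an encoding and an initial ensemble together with the puzzle. The agreement with human ratings in [1] is a finding about the particular choices made there.

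Several questions remain. Our formulas are large and have long clauses. The set $U$ is small and does not contain the usual starting weights $a_m=1$. We confine the limit points of $-t^{-1}\ln p(t)$ to an arbitrarily narrow interval, but do not show that they coincide. Most importantly, we have not proved chaos for the standard encoding of any 9×9 puzzle.

## Methods

The letters $c$ and $C$ denote positive constants. Parameters are fixed in this order: the clock parameter δ, then Θ, a threshold $d_*$, $n$, Ξ, the pushers and helpers, ε, and finally $o_0$.

### Clause rates

Take a binary tree with $l$ leaves and a new variable at each internal node. Replace a clause by $l$ clauses, each extended by the literals along one branch. For every assignment of the new variables, exactly one branch has all its literals false. The new clauses together are therefore equivalent to the old one.

Their clause functions are $KB_i$, where $K$ is the old clause function and $\sum_iB_i=1$. In the interior, the $B_i$ serve as coordinates for the new spins. If the new weights are $a_i$, define

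$$a=\frac1l\Big(\prod_i a_i\Big)^{1/l},\qquad b_i=\ln\frac{a_i}{la}.$$

Then (1) gives exactly

$$\dot a=\frac{aK}{l},\qquad \dot b_i=K\Big(B_i-\frac1l\Big).$$

The energy of the new clauses is $\chi aK^2$, where $\chi=l\sum_ie^{b_i}B_i^2$.

The set $b=0$, $B_i=1/l$ is invariant, and on it we have the original clause with rate $1/l$. Near this set, $\chi-1$ is quadratic in the deviation.

The new spins descend on χ. Its unique minimum $B^*_i\propto e^{-b_i}$ is nondegenerate and does not depend on the other spins. At that minimum, $\dot b_i=-(K/l)b_i+O(|b|^2)$. So, to first order, $b$ shrinks by the factor by which $a$ grows.

We also need a bound that does not assume the spins are at their minimum. Put $\Psi=\chi-\min_B\chi$, which is comparable to $|B-B^*|^2$. Descent can only decrease Ψ, so $\frac{d}{dt}(\Psi+|b|^2)\le C(\Psi+|b|^2)$. Over a bounded time, small deviations thus remain small, uniformly in the size of the weights.

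### Passage through folds

Consider a smooth system $A^{-1}\dot{\mathbf x}=\mathbf f(\mathbf x,\mathbf y)$, $\dot{\mathbf y}=\mathbf g(\mathbf x,\mathbf y)$ with a large parameter $A$. We use Fenichel's theorem [12] in the following form. Near a compact, exponentially stable branch of $\mathbf f=0$, the time-$t$ maps ($t>0$) converge in $C^1$, as $A\to\infty$, to those of the reduced flow on the branch. The limit does not depend on the initial $\mathbf x$.

Call an orbit of the limit system *regular* if it consists of finitely many arcs on such branches, joined by jumps. Each jump must start at a nondegenerate saddle-node (a *fold*), whose other eigenvalues are negative and which the slow variables cross transversally. Each jump must end on a stable branch.

**Lemma 2.** *Along a compact family of regular orbits, the transition map between sections transversal to stable arcs converges in $C^1$ to its singular limit. The transit time converges too.*

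Results of this kind are due to Mishchenko et al. [13] and Szmolyan and Wechselberger [14]. We include an argument that applies in any dimension.

*Proof.* Stable arcs are covered by Fenichel's theorem. Away from the fold, a jump is an ordinary perturbation problem in fast time.

Near the fold, the center manifold and its stable fibres leave one fast variable $x$. We may assume that $A^{-1}\dot x=f$, that the fold is at $x=0$, and that $f_{xx}>0$ and $\mathbf n\cdot\mathbf g>0$, where $\mathbf n=\nabla_{\mathbf y}f$.

Follow orbits from $x=-r$ to $x=r$. They enter with $0<f=O(1/A)$. The function $f$ stays positive, because it increases wherever it vanishes. The passage takes time $O(r)$, since $f$ is bounded below once $\mathbf y$ has crossed the fold.

A variation at fixed $x$ obeys

$$\frac{d}{dt}\delta\mathbf y=\mathbf g_{\mathbf y}\,\delta\mathbf y-\mathbf g\,\frac{\mathbf n\cdot\delta\mathbf y}{f}.$$

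Write $\delta\mathbf y=\vartheta\,\mathbf g+\mathbf z$ with $\mathbf n\cdot\mathbf z=0$. Then

$$d\mathbf z=O(|\delta\mathbf y|)(dt+dx),\qquad d\vartheta=-\vartheta\,\frac{\mathbf n\cdot\mathbf g}{f}\,dt+O(|\delta\mathbf y|)(dt+dx).$$

The only singular term is a damping, and its integral diverges as $A\to\infty$. Up to $O(r)+o(1)$, the derivative of the passage is therefore the projection along $\mathbf g$ onto the tangent space of the fold. The singular map has the same derivative up to $O(r)$. Let $A\to\infty$ and then $r\to0$. ∎

### The clock

First set $\varepsilon=v=u_h=0$. Let $a_x,a_y$ be the total weights of the two types of pushers, and let hats denote division by $A$. Then $V=AV_0$, where

$$V_0=x^2y^2+\hat a_x\bar x^2+\hat a_y\bar y^2 .$$

The quantities $\ln A$, $\ln a_x$ and $\ln a_y$ grow at rates $xy$, $\theta\bar x$ and $\theta\bar y$.

Critical points satisfy $\hat a_x=xy^2/\bar x$ and $\hat a_y=x^2y/\bar y$. The Hessian is positive definite exactly when $\bar x\bar y<\frac14$. For $\hat a_x=\hat a_y=\frac14$, the only critical point is $(\frac12,\frac12)$, and the descent points strictly into the square $[0.3,0.75]^2$. For nearby weights, the square is still trapping and all critical points are near the centre.

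Take $\theta=\frac12-\delta^2$ and substitute

$$x,y=\tfrac12+\delta^2Y\pm\delta Z,\qquad \ln\frac{a_x}{a_y}=\delta^3H,\qquad \ln(16\,\hat a_x\hat a_y)=-\delta^2\mu .$$

Up to $O(\delta^2)$, the critical point equations read $H=16YZ$ and $\mu=8Z^2-16Y$. In the time $t'=t/\delta^2$, the reduced flow is

$$H=8Z^3-\mu Z+O(\delta^2),\qquad \frac{dH}{dt'}=-Z+O(\delta^2),$$

$$\frac{d\mu}{dt'}=\delta^2\Big(1-\frac{3\mu}{16}-\frac{Z^2}{2}\Big)+O(\delta^4).$$

At $\delta=0$ and $\mu>0$, this is the singular van der Pol oscillator. The variable $Z$ decreases from $2Z_f$ to $Z_f=\sqrt{\mu/24}$, passes a nondegenerate fold transversally, and jumps to $-2Z_f$.

By scaling, the half-period is $c_1\mu$ and the mean of $Z^2$ is $c_2\mu$, with $c_1,c_2>0$. The half-return map, followed by the exchange $x\leftrightarrow y$, is therefore

$$\mu\longmapsto\mu+\delta^2c_1\mu\Big[1-\Big(\frac3{16}+\frac{c_2}2\Big)\mu\Big]+O(\delta^3),$$

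with the error bound holding in $C^1$. For small δ it has an exponentially attracting fixed point.

This gives an attracting regular cycle, whose two halves are exchanged by $x\leftrightarrow y$. Over one period $T_0$, all three logarithmic weights gain the same amount Λ. Both $T_0$ and Λ are of order $\delta^2$, and $|x-y|$ is of order δ throughout. Our cross-section is $a_x=a_y$ on the branch $x>y$.

**Robustness.** We also need the following fact. Add to $\nabla V_0$ and to the growth rates arbitrary time-dependent errors that tend uniformly to zero, and let $A\to\infty$. Over a bounded time, the weights still converge to those of the singular orbit, and so do the spins away from the jumps.

Indeed, along a stable arc a small ball around the minimum is trapping. Near a fold, fix a small ball around the fold point. An orbit that leaves this ball falls below the energy of the fold point. It then reaches the opposite well, the only other critical point, in time $O(1/A)$. An orbit cannot stay long in the ball, because the weights cross the fold transversally and the critical points in the ball disappear. These estimates are strict, so they survive small errors.

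### Helpers and the lock

Now let $\varepsilon>0$. Write $u_h=\varepsilon\omega_h\rho_h$ and $v=\varepsilon^2\rho_v$. Write the weights of wall $h$, of $L'$ and of $L''$ as

$$\frac{A\alpha_h}{\varepsilon\omega_h},\qquad \frac{A\alpha'}{\varepsilon^2},\qquad A\varepsilon^2\Theta\alpha'' .$$

Put $Q_h=\sum_{j\in h}\hat a_j\bar e_j^{\,2}$ and $J=\nu\rho_1^2\cdots\rho_n^2$. Then

$$V/A=V_0+\varepsilon\sum_h\omega_h\big(\alpha_h\bar e_h^{\,2}\rho_h^2-2Q_h\rho_h\big)+O(\varepsilon^2).$$

The terms that involve $\rho_v$ or $d$ are

$$\varepsilon^2\big[-2V_0\rho_v+(\alpha'\rho_v^2+J)\bar d^{\,2}+\Theta\alpha''d^2\big]+O(\varepsilon^3).$$

The critical point equations, divided by the appropriate powers of ε, are smooth at $\varepsilon=0$. There they give

$$\rho_h=\frac{Q_h}{\alpha_h\bar e_h^{\,2}},\qquad \rho_v=\frac{V_0}{\alpha'\bar d^{\,2}},\qquad \Theta\alpha''d=(\alpha'\rho_v^2+J)\,\bar d. \tag{5}$$

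The logarithmic growth rates of wall $h$, $L'$, $L''$ and $S$ are, respectively,

$$\theta\bar e_h\rho_h,\qquad \rho_v\bar d,\qquad \Theta d,\qquad \bar d\,\rho_1\cdots\rho_n/20 .$$

At $\varepsilon=0$ the shares are constant, and each wall obeys the linear equation

$$\frac{d}{dt}(A\alpha_h)=\theta AQ_h/\bar e_h .$$

Hence $\alpha_h$ is attracted to a periodic solution, with multiplier $e^{-\Lambda}$.

For $J=0$ and $\Theta\to\infty$, the lock obeys

$$\frac{d}{dt}(A\alpha')=AV_0,\qquad \frac{d}{dt}(A\alpha'')=AV_0^2/\alpha' .$$

This triangular system also has an attracting periodic solution. Fix Θ so large that this solution persists. A neighbourhood of it is trapping as long as $J\le c_*$. Both the neighbourhood and $c_*>0$ depend only on δ and Θ. At $\varepsilon=0$, neither the lock nor the switch acts on the clock, the walls or the shares.

**Regularity.** For weights near these periodic values, consider the box

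$$(x,y)\in[0.3,0.75]^2,\qquad \rho_h,\rho_v\in[1/C_0,C_0],\qquad 0\le d\le\Theta^{-1/2}.$$

The constant $C_0$ depends only on the clock, since $Q_h$ and $\alpha_h$ are both proportional to the shares in $h$.

The energy is quadratic in each single spin, so each spin moves toward its conditional minimum. By (5), the box is trapping for large Θ and small ε. The expansions above also show that $V$ is strictly convex on the box in the variables $(\rho_h,\rho_v,d)$.

Minimizing over these variables leaves $V_0+O(\varepsilon)$, with all derivatives. Thus the wells and the nondegenerate folds of the clock persist. A jump is a descent inside the box, so it ends in the opposite well. The cycles of the whole system are therefore regular, and their singular return map is smooth in ε at $\varepsilon=0$.

### The averaged equations

Consider a helper of type $x$; the other type follows by symmetry. Use $\sigma=\ln a_x$ as time, with derivatives denoted by a prime. Put $R=\bar y/\bar x$ and $\Phi=a_y/a_x$, so that $\Phi'=(R-1)\Phi$ and $\oint(R-1)\,d\sigma=0$. Let $\phi$ be the periodic solution of

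$$\phi'=\Phi R^2-\phi .$$

If the blind share is π and the sensing share is τπ, substitution shows that the periodic wall weight is $A\alpha_h=\pi a_x(1+\tau\phi)$. Hence

$$\rho_h=1+\frac{\tau\phi'}{1+\tau\phi}. \tag{6}$$

The helper multiplies the growth rate of each member by $1-\varepsilon\omega_h\rho_h$. Over one cycle, a blind member loses

$$\varepsilon\omega_h\oint\rho_h\,d\sigma=\varepsilon\omega_h\Lambda$$

in logarithmic weight, whatever the value of τ. A sensing member loses $\varepsilon\omega_h\oint R\rho_h\,d\sigma=\varepsilon\omega_h[\Lambda+f(\ln\tau)]$, where

$$f(\ln\tau)=\oint(R-1)\frac{\tau\phi'}{1+\tau\phi}\,d\sigma .$$

This gives (2), with $r_j'=\Lambda(r_j-\sum_{h\ni j}\omega_h)$.

On the cycle, $|R-1|$ is of order δ and Λ is of order $\delta^2$. So $\Phi=1+O(\delta^3)$. The function $\phi$ oscillates by $O(\delta^3)$, and its mean equals that of $\Phi R^2$, which is $1+O(\delta^2)$. Therefore

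$$\phi'=2(R-1)+O(\delta^2),$$

and $(R-1)\phi'>0$ everywhere. Two consequences follow.

- The function $f$ is smooth and bounded, with $f'>0$. Its derivatives decay exponentially at both ends, and $f(q)=f_0e^q+O(e^{2q})$ as $q\to-\infty$, with $f_0>0$.
- By (6), $|\rho_h-1|\le C\tau$. If $\tau\ge1$, then $\rho_h\ge1+c\delta$ during half of each cycle.

To justify the averaging, let $q$ collect the logarithmic shares. Let $z$ be the deviation of the clock, wall and lock coordinates from their periodic values. At $\nu=0$, the singular return map has the smooth form

$$q\mapsto q+\varepsilon G(q,z)+O(\varepsilon^2),\qquad z\mapsto Z(q,z)+O(\varepsilon).$$

Here $G(q,0)$ is the right side of (2), and $Z(q,0)=0$. The derivative $Z_z$ is triangular, with eigenvalues that lie inside the unit circle and do not depend on $q$.

In an adapted norm, one cycle therefore gives

$$|z|\mapsto\text{at most }c_0|z|+C\varepsilon,\qquad |\delta z|\mapsto\text{at most }c_0|\delta z|+C(\varepsilon+|z|)|\delta q|,$$

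with $c_0<1$. Summing these geometric bounds shows that $q$ and $\delta q$ follow Euler schemes for (2) and for its variational equation, with total error $O(\varepsilon)$. Thus, for $\frac12\le k\varepsilon\le2$, the $k$-th iterate converges in $C^1$ to the time-$k\varepsilon$ map of (2), with $z$ sent to zero.

### Programming the weights

Say that one flow *reproduces* another if its time-$t$ maps, for $\frac12\le t\le2$, are as close as desired in $C^1$ to those of the other, with any extra coordinates sent to zero. This relation is transitive. A $C^1$-small perturbation reproduces the original flow. By Fenichel's theorem, so does a flow with added stable fast variables, if their deviations from the slaved values are used as the extra coordinates.

We show in four steps that (2) reproduces $F$.

**Step 1: additive form.** Polynomials are dense in $C^1$, and every polynomial is a sum of functions of single linear forms. So $F_i(X)$ is approximated by a sum $\sum_m\phi_{im}(B_m\cdot X)$. For large Γ, the system

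$$\dot X_i=\sum_m\phi_{im}(Y_m),\qquad \dot Y_m=\Gamma(B_m\cdot X-Y_m)$$

reproduces $F$. It has the additive form $\dot q_j=\sum_i\phi_{ji}(q_i)$ familiar from recurrent neural networks [15].

**Step 2: sigmoids.** We claim that on a compact interval, the functions

$$r-\sum_m\omega_mf(\pm q+c_m),\qquad \omega_m>0,$$

are dense in $C^1$. We adapt Cybenko's duality argument [16] to this cone.

If they were not dense, the Hahn–Banach theorem would give a nonzero, compactly supported distribution $\mathcal T$ with $\mathcal T[1]=0$ and $\mathcal T[f(\pm q+c)]\ge0$ for all $c$. These two functions of $c$ are integrable. Their integrals are $\pm f(\infty)\,\mathcal T[q]$, so both functions vanish identically.

Differentiate in $c$ and take Fourier transforms. Since $\int f'\neq0$, the transform of $\mathcal T$ vanishes near zero. It is entire, so $\mathcal T=0$, a contradiction.

**Step 3: ground and followers.** Give each variable $q_j$ a pusher of type $x$. Write the share of every pusher other than the references as $\pi_*e^{q}$, with $\pi_*$ small, and choose the constants so that $D=0$ for both references.

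Add a *ground* pusher 0, of type $x$. It senses a helper whose only other member is the reference of type $y$, with $\omega=\Gamma/(f_0\pi_*)$. Here Γ is a new large parameter. As $\pi_*\to0$, equation (2) converges in $C^1$ to $\dot q_j=D_j$, and we can arrange that $D_0=\Gamma(1-e^{q_0})$.

A *follower* of pusher $j$ at offset $c$ is a new pusher $j'$ of the opposite type. It senses a helper whose only other member is $j$, and its constants are chosen so that

$$\dot q_{j'}=\Gamma\,[f(c)-f(q_{j'}-q_j)].$$

Because $j$ is blind, its own equation is unchanged. The ground and the followers form a triangular system with negative diagonal. As $\Gamma\to\infty$, they are slaved to $q_0=0$ and $q_{j'}=q_j+c$. Bounded extra terms in their equations do not change this limit. Following a follower gives a copy of the original type at any offset.

**Step 4: couplings.** We want to add a term $-\omega f(q_i-q_l+c)$ to $\dot q_j$. Take an $x$-type copy of $i$ at offset $c+\Omega$, and a $y$-type follower of $l$ at offset Ω. Put these two pushers and $j$ into a new helper of type $y$ and strength ω.

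After slaving, $j$ feels the term

$$-\omega f\big(\ln(e^{q_i-q_l+c}+e^{q_j-q_l-\Omega})\big),$$

which tends to the desired term in $C^1$ as $\Omega\to\infty$. Taking $l=0$ or $i=0$ gives both signs in Step 2. Choosing Ω, then Γ, then $\pi_*$ completes the reproduction of $F$.

To connect the switch, we let the helpers $1,\dots,n$ have type $y$ and the same two members. These are an $x$-type copy of $X_1$ at offset $2-\Xi$, and a $y$-type follower of the ground at offset 0. Their common ratio τ is then close to $e^{X_1+2-\Xi}$.

### Proof of Theorem 2

The last two subsections give (3) for the singular return map of the rated system at $\nu=0$, once ε is small. Fix such an ε. Three groups of coordinates remain.

*Splitting variables.* By the first subsection, the deviations $b$ affect the other coordinates only quadratically. Over $k$ cycles they contract by a factor $e^{-k\Lambda(1+o(1))}$, since each split clause keeps a bounded weight relative to $A$. We restrict them to a small ball and include them in $w$. The new spins add stable fast directions, so the cycles remain regular.

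*Finite weights.* Write $A=A_0e^{\ell}$, with ℓ an extra slow variable, and apply Lemma 2 with large parameter $A_0$. The singular map does not depend on ℓ, except that it shifts ℓ. So, uniformly for large $A$, the true $k$-th return map is $C^1$-close to the singular one. The deviations of the spins from their well are included in $w$.

*The switch.* The equations are smooth in ν down to $\nu=0$. The influence of ν, including derivatives with respect to $\ln\nu$, therefore tends to zero with ν.

The increments of $\ln A$ and $\ln\nu$ over $k$ cycles are bounded in $C^1$. Multiplying $(\ln A,-\ln\nu)$ by a small constant gives $o$, and taking $o_0$ large gives (3). ∎

Each group of coordinates in $w$ can be rescaled before the limit that contracts it is taken. We use this freedom to keep the clock, walls and followers close to their assigned values during all intermediate cycles. For the lock we keep the fixed trapping neighbourhood found above.

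### Proof of Lemma 1

We use the time units of the table.

**Parts (i) and (ii).** Given $n$, choose Ξ so large that $X_1\le2$ implies $\rho_1\cdots\rho_n\le2$. This is possible by (6). Then $\ln a_S$ grows at a rate of at most $1/10$, while $\ln A$ grows at a rate close to $1/4$. This proves (i).

Put $\nu_1=\frac12c_*C_0^{-2n}$. For $\nu\le2\nu_1$ we have $J\le c_*$. The lock then stays in its neighbourhood and the cycles remain regular. Since (2) involves neither the lock nor ν, (ii) follows.

**The switch gains weight.** Suppose $X_1\ge\Xi-1$, so that $\tau\ge1$. Let $d_*$ be a small constant, chosen below. As long as the clock runs and $\bar d\ge d_*$, the quantity $\ln\nu$ gains at least

$$G_n=\frac{T_0\,d_*}{60}\,(1+c\delta)^n-T_0$$

per cycle.

At time $t$ we have $-\ln\nu\le t+O(1)$, because $a_S$ never decreases and $\ln A$ grows at a rate of at most 1. For large $n$, therefore, ν reaches $\nu_1$ at some time $t_0\le(1+\gamma')t+O(1)$.

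**The lock gives way.** Follow the trajectory for three periods from its last crossing of the section before $t_0$. Stop at the first time $t_1$ at which $\bar d=d_*$. We claim that $t_1$ occurs.

Until then, $\alpha''\le C$, since its logarithmic growth rate is at most Θ. The variable $\rho_v$ relaxes toward a value at most $C/(\alpha'd_*^2)$. This gives

$$c\le\alpha'\le Cd_*^{-2},\qquad v=O(\varepsilon^2).$$

These constants $c,C$ depend only on δ and Θ.

Put $\nu_2=4C\Theta C_0^{2n}/d_*$. The weight ν cannot reach $\nu_2$ before $t_1$. Indeed, while ν passes from $\nu_2/2$ to $\nu_2$, we have $J\ge2\Theta\alpha''/d_*$. This passage takes a time bounded below independently of $A$. During it, $\bar d$ relaxes at a rate proportional to $A$ toward a value below $d_*/2$.

Hence $J$ stays bounded independently of ε, and the clock and the equations for the $\rho_h$ are perturbed by only $O(\varepsilon)$. By the robustness of the clock, they continue to follow their cycle. The deviations of the splitting variables stay small, by the uniform bound in the first subsection.

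If $t_1$ did not occur, $\ln\nu$ would gain $G_n$ in a full cycle after $t_0$. But $G_n$ grows exponentially in $n$, whereas $\ln(\nu_2/\nu_1)$ grows linearly. For large $n$ this is a contradiction.

**The solution is reached.** Let $a'$ and $a''$ be the weights of $L'$ and $L''$. Write $\bar v^2W$ for the total energy of the clauses that contain the literal $v$. These include the four clauses that are contradictory at $v=0$, so $W\ge cA$ for all values of the spins, with $c$ an absolute constant. Equation (1) gives

$$2\dot v=W\bar v-a'\bar d^{\,2}v,\qquad 2\dot{\bar d}\le a''\bar v^2-a'v^2\bar d. \tag{7}$$

Before $t_1$, the spin $d$ moves at speed $O(A\varepsilon^2)$, while $v$ relaxes at a rate of order $A\varepsilon^{-2}$. So $v$ equilibrates during the last passage of $\bar d$ from $2d_*$ to $d_*$. At time $t_1$ we therefore have

$$\bar v/v\le\ell_*:=\frac{8a'd_*^2}{cA}.$$

Since $a'a''\le Cd_*^{-2}A^2$, we can choose $d_*$, depending only on δ and Θ, so that

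$$\frac{a''\ell_*^2}{a'}=\frac{64\,a'a''d_*^4}{c^2A^2}\le\frac{d_*}{2}.$$

By (7), the flow then points strictly into every rectangle

$$\bar v/v\le s\,\ell_*,\qquad \bar d\le s\,d_*,\qquad 0<s\le1 .$$

The margin is proportional to $s$, and it survives small relative changes of the weights. Thus $\bar v$ and $\bar d$ decay exponentially, at a rate proportional to $A$.

Every $K_m$ is at most $\max(\bar v,\bar d)$. So all weights change by a factor $1+O(1/A)$ after $t_1$, which keeps the inequalities valid for all later times. The velocities of all spins are integrable. The spins therefore converge to a point with $v=d=1$, and their rounding satisfies the formula within a bounded time of $t_0$. This proves (iii). ∎

## References

1. Ercsey-Ravasz, M. & Toroczkai, Z. The chaos within Sudoku. *Sci. Rep.* **2**, 725 (2012); arXiv:1208.0370.
2. Ercsey-Ravasz, M. & Toroczkai, Z. Optimization hardness as transient chaos in an analog approach to constraint satisfaction. *Nature Physics* **7**, 966–970 (2011).
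3. Sumi, R., Varga, M., Toroczkai, Z. & Ercsey-Ravasz, M. Order-to-chaos transition in the hardness of random Boolean satisfiability problems. arXiv:1602.05152 (2016).
4. Lai, J., Bao, A., Quinn, J. & Gilpin, W. Fractal basins trap latent reasoning. arXiv:2609.04963 (2026).
5. Bearden, S. R. B., Pei, Y. R. & Di Ventra, M. Efficient solution of Boolean satisfiability problems with digital memcomputing. arXiv:2011.06551 (2020).
6. Karalias, N., Peltonen, S., Kostin, N. & Jegelka, S. On the fundamentals of gradient-based SAT solvers. arXiv:2612.02804 (2026).
7. Smale, S. On the differential equations of species in competition. *J. Math. Biol.* **3**, 5–7 (1976).
8. Andrade, G. P., Frongillo, R. & Piliouras, G. Learning in matrix games can be arbitrarily complex. arXiv:2103.03405 (2021).
9. Guckenheimer, J., Wechselberger, M. & Young, L.-S. Chaotic attractors of relaxation oscillators. *Nonlinearity* **19**, 701–720 (2006).
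10. Kantz, H. & Grassberger, P. Repellers, semi-attractors, and long-lived chaotic transients. *Physica D* **17**, 75–86 (1985).
11. Branicky, M. S. Universal computation and other capabilities of hybrid and continuous dynamical systems. *Theor. Comput. Sci.* **138**, 67–100 (1995).
12. Fenichel, N. Geometric singular perturbation theory for ordinary differential equations. *J. Differ. Equ.* **31**, 53–98 (1979).
13. Mishchenko, E. F., Kolesov, Yu. S., Kolesov, A. Yu. & Rozov, N. Kh. *Asymptotic Methods in Singularly Perturbed Systems* (Consultants Bureau, New York, 1994).
14. Szmolyan, P. & Wechselberger, M. Relaxation oscillations in $\mathbb R^3$. *J. Differ. Equ.* **200**, 69–104 (2004).
15. Funahashi, K. & Nakamura, Y. Approximation of dynamical systems by continuous time recurrent neural networks. *Neural Networks* **6**, 801–806 (1993).
16. Cybenko, G. Approximation by superpositions of a sigmoidal function. *Math. Control Signals Syst.* **2**, 303–314 (1989).
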